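\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\newcommand{\sw}{\mathrm{SW}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{Improving Welfare in One-sided Matching in Few Rounds:\\ Tight Bounds on the Adaptivity of Threshold Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study one-sided matching problems in which $n$ agents rank $n$ objects and an algorithm may also ask threshold queries about their cardinal utilities. Polylogarithmically many queries per agent are known to give near-optimal welfare, but only through algorithms that go back to the agents many times. We determine how much of this interaction is necessary. For every fixed $r$, the number of queries per agent that an $r$-round algorithm needs for a constant approximation is $n^{1/r\pm o(1)}$ if it is deterministic and $n^{1/(2^r-1)\pm o(1)}$ if it is randomized. In particular, non-adaptive algorithms need $n^{1-o(1)}$ queries per agent. With polylogarithmically many queries, the optimal number of rounds is $\Theta(\log n/\log\log n)$ for deterministic algorithms and $\Theta(\log\log n)$ for randomized ones, even for a $(1+\epsilon)$-approximation. The lower bounds hold for every approximation ratio $n^{o(1)}$, for Pareto optimal, rank-maximal and fair matchings, and, for unit-range valuations, even when queries return exact values.
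\end{abstract}

\section{Introduction}

Assigning rooms to students, offices to employees and tasks to workers are all \emph{one-sided matching problems}: agents have preferences over objects, and each agent may receive at most one object \cite{SS74,HZ79}. The agents are normally asked only for rankings. A ranking does not say how much an agent cares about each step in it, and so a matching that is efficient with respect to the rankings can have low welfare \cite{ACY15,FFZ14}.

Ma, Menon and Larson \cite{MML21} proposed to supplement the rankings with \emph{threshold queries}, which ask whether an agent's value for an object reaches a given number. They showed that $O(\log^2 n)$ such queries per agent give a $(1+\epsilon)$-approximation to the optimal welfare. For the stronger \emph{value queries}, which return the value itself, a line of work \cite{ABFV22,ABFV24,ES25} has recently ended with the result that $\Theta(\log n)$ queries per agent are necessary and sufficient for a constant approximation \cite{AFV26}.

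These algorithms are adaptive, and Table~\ref{tab:example} suggests why. All four agents have the same ranking. In the first profile several agents value object~2, and the useful question for agent~2 is about object~3. In the second profile the useful question for her is about object~2. An earlier answer from agent~1 tells us which one to ask.

\begin{table}[t]
\centering
\begin{tabular}{c|cccc|cccc}
 & \multicolumn{4}{c|}{first profile} & \multicolumn{4}{c}{second profile}\\
object & 1&2&3&4 & 1&2&3&4\\ \hline
agent 1 & 1&1&0&0 & 1&0&0&0\\
agent 2 & 1&1&1&0 & 1&1&0&0\\
agent 3 & 1&1&0&0 & 1&0&0&0\\
agent 4 & 1&0&0&0 & 1&0&0&0
\end{tabular}
\caption{Two valuation profiles that are consistent with the same rankings.}
\label{tab:example}
\end{table}

Adaptivity has a price, since each round means contacting the agents and waiting for all of them to reply. The binary searches of \cite{MML21,ABFV22} take $\Theta(\log n)$ rounds when run in parallel, and the algorithm of \cite{AFV26} visits the agents one after another. Ma et al.\ argued that adaptive algorithms may be impractical, and turned to non-adaptive ones. These ask one query per (agent, object) pair and have polynomial approximation ratios. This leaves a basic question open: can an algorithm be economical in both queries and rounds? To our knowledge, nothing ruled out a constant approximation from a single round of $O(\log n)$ value queries per agent, and no constant approximation with polylogarithmically many queries was known to use $o(\log n/\log\log n)$ rounds. We determine the whole tradeoff.

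\subsection{Our contributions}

We work in the model of \cite{MML21}, with unit-sum or unit-range valuations. An algorithm must return a matching that satisfies a given efficiency notion, and is compared with the best such matching. The results are summarized in Table~\ref{tab:summary}.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|}
\hline
 & \textbf{Deterministic} & \textbf{Randomized}\\ \hline
queries per agent, & UB: $O(n^{1/r}\log n)$ [Thm.~\ref{thm:det}] & UB: $O(n^{1/(2^r-1)}\log n)$ [Thm.~\ref{thm:rand}]\\
fixed number $r$ of rounds & LB: $n^{1/r-o(1)}$ [Cor.~\ref{cor:lb}] & LB: $n^{1/(2^r-1)-o(1)}$ [Cor.~\ref{cor:lb}]\\ \hline
rounds, & UB: $O(\log n/\log\log n)$ [Thm.~\ref{thm:det}] & UB: $\log\log n+O(1)$ [Thm.~\ref{thm:rand}]\\
$\mathrm{polylog}(n)$ queries per agent & LB: $\Omega(\log n/\log\log n)$ [Cor.~\ref{cor:lb}] & LB: $(1-o(1))\log\log n$ [Cor.~\ref{cor:lb}]\\ \hline
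\end{tabular}
\caption{Upper bounds (UB) and lower bounds (LB) for a constant approximation. Logarithms are base~2. The randomized upper bounds are for Pareto optimal matchings and have ratio 9. All other entries hold for each of the four notions in Section~\ref{sec:notions}.}
\label{tab:summary}
\end{table}

\begin{itemize}
\item We give a randomized $r$-round algorithm that asks $O(n^{1/(2^r-1)}\log n)$ queries per agent in each round and achieves a 9-approximation. Thus two rounds need about $n^{1/3}$ queries per agent and three rounds about $n^{1/7}$. We also obtain a $(1+\epsilon)$-approximation with $O(\log\log n)$ rounds and $O(\log n\log\log n)$ queries per agent in total. For Pareto optimal matchings this is the guarantee of \cite{MML21}, in expectation, with exponentially fewer rounds and also fewer queries.

\item We show that the exponent $1/(2^r-1)$ is optimal, even for an $n^{o(1)}$-approximation. For $r=1$, a non-adaptive algorithm with $n^{1-\delta}$ queries per agent has a polynomial approximation ratio, for every fixed $\delta>0$. So, up to a factor $n^{o(1)}$, it is no cheaper to be non-adaptive than to ask about every (agent, object) pair.

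\item We show that deterministic algorithms need $n^{1/r-o(1)}$ queries per agent. Hence the algorithm of \cite{MML21}, with multiway search in place of binary search, is essentially the best deterministic algorithm for every fixed $r$, and randomization reduces the number of rounds exponentially.
\end{itemize}
The same tradeoffs hold for the usual notion of distortion, with value queries and unnormalized valuations. See the remarks that close Sections~\ref{sec:rand} and~\ref{sec:lb}.

\subsection{Related work}

The welfare lost by using only rankings is known as \emph{distortion} \cite{PR06}. For one-sided matching with value queries, two non-adaptive queries per agent give distortion $O(\sqrt n)$ \cite{ABFV24}, and $k$ adaptive queries give $O(kn^{1/k})$ \cite{ES25}, improved to $O(n^{1/k})$ in \cite{AFV26}. The lower bounds in these papers count queries and allow full adaptivity, so they say nothing once the budget exceeds $O(\log n)$. Latifian and Voudouris \cite{LV24} study ballots that compare every object with a few thresholds.

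Rounds have been studied for matching in communication and streaming models \cite{DNO14,ANRW15,BO17,ABKNS25}. The doubly exponential recursion in our randomized lower bound follows the pattern of Alon, Nisan, Raz and Weinstein \cite{ANRW15}. The exponent $1/(2^r-1)$ also governs maximal independent sets in graph streams \cite{ACGMW15,AKNS24}, and our algorithm shares with that work the idea of using a sample to reduce degrees to their square roots. These results do not transfer to our setting. There, the hard instances hide a graph. Here the rankings are public, and in our hard instances each agent hides just one position in her ranking, which she could announce with $O(\log n)$ bits. In the other direction, a threshold query is much weaker than a general message or sketch.

To put all the hard cases into one public ranking profile, we use the nearly complete graphs of Alon, Moitra and Sudakov \cite{AMS12} that decompose into large induced matchings. Induced matchings are a standard source of streaming lower bounds \cite{GKK12}, where they play the role of the hidden matching. In our construction each induced matching is instead the preference list of an agent. Our passage from one threshold to general values uses ideas from \cite{CS14,GP13,AG13}.

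\section{Preliminaries}

There are $n\ge2$ agents $a_1,\dots,a_n$ and $n$ objects. Each agent has a weak order over a nonempty set of \emph{acceptable} objects, and prefers any acceptable object to being unmatched. The \emph{rank} of an object for her is one plus the number of objects that she strictly prefers to it. An \emph{edge} is a pair of an agent and an object acceptable to her, and a \emph{matching} is a set of disjoint edges.

Agent $a_i$ also has a hidden valuation $v_i$ with values in $[0,1]$. It is zero on unacceptable objects, and $v_i(h)\ge v_i(h')$ whenever she weakly prefers $h$ to $h'$. Valuations are either \emph{unit-sum} (each agent's values add up to 1) or \emph{unit-range} (her best acceptable object has value 1 and her worst has value 0). We write $v(e)=v_i(h)$ for $e=(a_i,h)$, and $\sw(\mu)=\sum_{e\in\mu}v(e)$.

\subsection{Notions of economic efficiency}\label{sec:notions}

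\begin{definition}
A matching is \emph{Pareto optimal} (PO) if no other matching makes some agent better off and none worse off. Let $s_j$ be the number of its edges of rank $j$. It is \emph{rank-maximal}, \emph{max-cardinality rank-maximal} or \emph{fair} if it lexicographically maximizes $(s_1,\dots,s_n)$, $(\sum_j s_j,s_1,\dots,s_n)$ or $(\sum_j s_j,-s_n,\dots,-s_1)$, respectively.
\end{definition}

For each of these four notions $X$, let $\opt_X$ be the largest welfare of a matching that satisfies $X$. All such matchings are PO and have welfare at least $1/n$, and every matching can be made PO without lowering any agent's value (Claim~\ref{clm:po} in Appendix~\ref{app:claims}). In particular, $\opt_{\rm PO}$ is the unconstrained optimum, which we denote by $\opt$.

\subsection{Between adaptive and non-adaptive algorithms}

\begin{definition}
A \emph{threshold query} names an agent $a_i$, an object $h$ and a number $\tau$, and is answered by whether $v_i(h)\ge\tau$. An \emph{$(r,k)$-algorithm} sees the rankings and then runs for $r$ rounds. In each round it announces at most $k$ queries per agent and then receives all the answers. It achieves an \emph{$\alpha$-approximation for $X$} if it always returns a matching $\mu$ that satisfies $X$, and $\opt_X\le\alpha\,\E[\sw(\mu)]$ for all rankings and valuations.
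\end{definition}

The expectation is over the algorithm's coins, and the query bound must hold for every outcome of the coins. Non-adaptive algorithms are those with $r=1$. As in \cite{MML21}, agents answer honestly.

\subsection{Finding matchings for a single threshold}

Break ties in the rankings arbitrarily. The objects that an agent values at $\tau>0$ or more then form a prefix of her ranking. Both our algorithms and our lower bounds concern the following problem.

\begin{definition}
In a \emph{prefix instance}, each agent has a public list of distinct objects and \emph{approves} a hidden, possibly empty, prefix of it. A query asks whether an agent approves an object on her list. The \emph{score} of a matching is its number of approved edges, and $\nu$ denotes the largest score.
\end{definition}

To go from one threshold to all values, fix $\delta\in(0,1)$ and let $\tau_\ell=(1+\delta)^{-\ell}$ for $\ell=0,\dots,L$, where $L$ is the first index with $\tau_L\le\delta/n^2$. Let $\hat v(e)$ be the largest $\tau_\ell$ not exceeding $v(e)$, or 0 if there is none. Then $\hat v(e)\le v(e)\le(1+\delta)\hat v(e)+\delta/n^2$. So every matching $\mu$ with $\sw(\mu)\ge1/n$ satisfies
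\begin{equation}\label{eq:round}
\hat v(\mu):=\sum_{e\in\mu}\hat v(e)\ \ge\ \frac{1-\delta}{1+\delta}\,\sw(\mu).
\end{equation}

\section{Improving Welfare using Few Rounds of Queries}

We begin with the deterministic baseline and then show how much randomization saves. All results in this section hold for both normalizations.

\subsection{Deterministic algorithms}

The following is the adaptive algorithm of \cite{MML21} with a wider search.

\begin{theorem}\label{thm:det}
For every fixed $\epsilon\in(0,1]$, every $r\ge1$ and each of the four notions $X$, there is a deterministic $(r,O(n^{1/r}\log n))$-algorithm that achieves a $(1+\epsilon)$-approximation for $X$.
\end{theorem}

\begin{proof}
Let $\delta=\epsilon/3$. For each agent and each $\tau_\ell$, the approved prefix has one of at most $n+1$ lengths, and a $\ceil{(n+1)^{1/r}}$-way search finds it in $r$ rounds. Running these searches in parallel reveals $\hat v$. If $X$ is PO, take a matching that maximizes $\hat v$ and make it PO. Otherwise, maximize $\hat v$ among the matchings that satisfy $X$. By \eqref{eq:round}, the ratio is at most $(1+\delta)/(1-\delta)\le1+\epsilon$.
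\end{proof}

\subsection{Randomized algorithms: a constant approximation in $r$ rounds}\label{sec:rand}

Consider a prefix instance. The greedy algorithm lets each agent in turn take her first remaining object if she approves it. It is sequential because each agent must wait to learn what remains. Algorithm~\ref{alg:scout} predicts what remains from a sample. In a phase with parameter $d$, each agent is offered the \emph{bundle} of her first $d$ remaining objects. She is \emph{served} if she approves all of them and a few more, in which case she will eventually pick one object of the bundle at random. Only a random $1/d$ fraction of the agents, the \emph{scouts}, affect what remains: a served scout removes her whole bundle, standing in for $d$ agents.

For this we need to know each scout's prefix up to an error of $d$, and we cannot afford extra queries for the scouts. We therefore let the answers select them. Every agent is asked about a random stretch of her list, and she is a scout if her prefix ends in that stretch. With $O(\kappa)$ queries per agent, this handles prefixes of length up to $2\kappa d^2$. An agent who is not served has fewer than $2d$ approved objects left, so each phase roughly takes a square root.

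\begin{algorithm}[t]
\small
\begin{algorithmic}[1]
\Statex \textbf{Input:} a prefix instance with at most $n$ objects, and a number of rounds $r$
\Statex \textbf{Output:} a matching of approved edges
\State $\kappa\gets\ceil{n^{1/(2^r-1)}}$; \ $d_t\gets\kappa^{2^{r-t}-1}$ for $t=1,\dots,r$; \ $Z\gets\emptyset$ \Comment{$Z$: removed objects}
\For{phase $t=1,\dots,r$}
\State $d\gets d_t$
\State for each $a_i$, let $P_i$ be her list without $Z$, and $c_i$ the (unknown) number of approved objects in $P_i$
\State for each $a_i$, draw $g_i$ uniformly from $\{0,\dots,d-1\}$
\State \textbf{round $t$:} ask each $a_i$ about positions $(2\kappa g_i+j)d$ of $P_i$, for $j=0,\dots,2\kappa$,
\Statex \hspace{6.3em} and ask the checks postponed from phase $t-1$
\State call $a_i$ a \emph{scout} if $2\kappa g_id\le c_i<2\kappa(g_i+1)d$
\For{each $a_i$ in turn who was not served in an earlier phase}
\If{$P_i$ has at least $d$ objects outside $Z$}
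\State $B_i\gets$ the first $d$ objects of $P_i$ outside $Z$
\State $p_i\gets$ the position in $P_i$ of the last object of $B_i$, rounded up to a multiple of $d$
\State $a_i$ is \emph{served} if $c_i\ge p_i$; if she is not a scout, postpone this check to round $t+1$
\State \textbf{if} $a_i$ is a scout and is served \textbf{then} $Z\gets Z\cup B_i$
\EndIf
\EndFor
\EndFor
\State each served agent $a_i$ picks an object of $B_i$ uniformly and independently
\State \Return a matching that gives each picked object to one agent who picked it
\end{algorithmic}
\caption{The scout algorithm. The list $P_i$ and the number $c_i$ stay fixed during a phase. Position 0 counts as approved, and positions past the end of $P_i$ count as not approved.}
\label{alg:scout}
\end{algorithm}

\begin{theorem}\label{thm:rand}
For every $r\ge1$ there is a randomized $(r,O(n^{1/(2^r-1)}\log n))$-algorithm that achieves a $9$-approximation for Pareto optimality. In particular, $\ceil{\log(1+\log n)}$ rounds of $O(\log n)$ queries per agent suffice.
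\end{theorem}

We first analyze a single threshold.

\begin{lemma}\label{lem:scout}
Algorithm~\ref{alg:scout} uses $r$ rounds, asks each agent at most $2\kappa+2$ queries per round, and returns a matching of approved edges whose expected size is at least $\nu/4$.
\end{lemma}

\begin{proof}
We start with an invariant: an agent who is still unserved after her turn in phase $t$ approves at most $2d_t-2$ objects outside $Z$. This is clear if she has no bundle. Otherwise $c_i<p_i$. Before the last object of $B_i$ there are $d_t-1$ objects outside $Z$, and from that object up to position $p_i-1$ there are at most $d_t-1$ positions. This proves the invariant.

Since $2\kappa d_1^2\ge 2n$ and $2\kappa d_{t+1}^2=2d_t$, every agent who is unserved at the start of phase $t$ has $c_i<2\kappa d_t^2$. Exactly one value of $g_i$ then makes her a scout. She is therefore a scout with probability exactly $1/d_t$, independently of all earlier turns.

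\smallskip\noindent\textbf{Rounds and queries.} The answers of round $t$ show who is a scout, and for a scout they determine $\lfloor c_i/d_t\rfloor$, and hence whether $c_i\ge p_i$. They also complete the checks of phase $t-1$. This is all that is needed to run the inner loop, because the postponed checks of phase $t$ do not affect $Z$ in that phase. A postponed check is one query. In phase $r$ we have $d_r=1$, so all unserved agents are scouts and nothing is postponed. Finally, a served agent approves her whole bundle.

\smallskip\noindent\textbf{Size of the matching.} Let $U$ be the set of served agents, and let $Z$ now denote its final value. By the invariant with $d_r=1$, every approved edge meets $U\cup Z$. Hence $\nu\le|U|+|Z|$.

Imagine that each served agent makes her pick during her turn, and order all turns of all phases in time. Whether an agent is served in a turn, and with which bundle, is determined by the hidden prefixes and the earlier turns. It does not depend on her own $g_i$ in that phase. A turn in which an agent is served with a bundle of size $d$ adds $d$ objects to $Z$ with probability $1/d$. Summing over turns gives $\E|Z|=\E|U|$, and so $\E|Z|\ge\nu/2$.

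Fix an object $h$. Let $x_s=1/d$ if turn $s$ serves an agent with a bundle of size $d$ that contains $h$, and let $x_s=0$ otherwise. Given the earlier turns, turn $s$ picks $h$ with probability $x_s$ and removes $h$ with probability $x_s$. Let $\sigma$ be the first turn that picks or removes $h$, with $\sigma=\infty$ if there is none. Then
\[
\Pr[h\text{ is picked}]\ \ge\ \sum_s\E\big[\mathbf 1\{\sigma\ge s\}\,x_s\big]\ \ge\ \tfrac12\sum_s\Pr[\sigma=s]\ \ge\ \tfrac12\Pr[h\in Z].
\]
The size of the output is the number of picked objects, so its expectation is at least $\E|Z|/2\ge\nu/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Let $\delta=1/17$. Run Algorithm~\ref{alg:scout} in parallel for the $O(\log n)$ thresholds $\tau_0,\dots,\tau_L$. Let $M_\ell$ be its output for $\tau_\ell$, and let $\nu_\ell$ be the largest score for that threshold. As in \cite{CS14}, scan $M_0,M_1,\dots,M_L$ in this order, and add an edge to $\mu$ whenever both its endpoints are free. Finally, make $\mu$ Pareto optimal.

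After $M_\ell$ has been scanned, every edge of $M_\ell$ meets an edge of $\mu$. At that point $\mu$ has at least $|M_\ell|/2$ edges, all of value at least $\tau_\ell$. Put $w_\ell=\tau_\ell-\tau_{\ell+1}$ for $\ell<L$ and $w_L=\tau_L$, so that $\hat v(e)=\sum_\ell w_\ell\mathbf 1\{v(e)\ge\tau_\ell\}$. For a welfare-optimal matching $\mu^*$, Lemma~\ref{lem:scout} and \eqref{eq:round} give
\[
\E[\sw(\mu)]\ \ge\ \sum_\ell w_\ell\,\frac{\E|M_\ell|}{2}\ \ge\ \frac18\sum_\ell w_\ell\nu_\ell\ \ge\ \frac{\hat v(\mu^*)}{8}\ \ge\ \frac{\opt}{9}.
\]
For $r=\ceil{\log(1+\log n)}$ we have $\kappa=2$.
\end{proof}

\noindent\textbf{Remark:} With value queries, Theorem~\ref{thm:rand} and the PO case of Theorem~\ref{thm:det} need no normalization. The positions asked in the first round do not depend on the value of the threshold. So we can also ask for every agent's top value in that round, and afterwards divide all values by the largest one.

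\subsection{Randomized algorithms: a $(1+\epsilon)$-approximation}

A constant number of sequential applications of Lemma~\ref{lem:scout} improves the ratio to $1+\epsilon$. We keep prices on agents and objects, and repeatedly look for a large matching of edges that are worth more than the prices of their endpoints. The proof appears in Appendix~\ref{app:eps}.

\begin{theorem}\label{thm:eps}
For every fixed $\epsilon>0$ there is a randomized $(O(\log\log n),O(\log n))$-algorithm that achieves a $(1+\epsilon)$-approximation for Pareto optimality.
\end{theorem}

\section{Lower Bounds}\label{sec:lb}

We now show that both exponents are optimal.

\begin{theorem}\label{thm:lb}
For every $\epsilon\in(0,1]$ there is a constant $b$ for which the following holds. Let $X$ be any of the four notions, let valuations be unit-sum or unit-range, and let $r,k,\alpha\ge1$. Suppose that an $(r,k)$-algorithm achieves an $\alpha$-approximation for $X$ on all instances with $n$ agents.
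\begin{enumerate}[label=\roman*)]
\item If the algorithm is deterministic, then $n\le\big(k^{1+\epsilon}(2r\alpha)^b\big)^r$.
\item If it is randomized, then $n\le k^{\beta^r-1}(2r\alpha)^{b\beta^r}$, where $\beta=2+\epsilon$.
\end{enumerate}
For unit-range valuations, the same bounds hold if the algorithm asks value queries.
\end{theorem}

Taking logarithms and letting $\epsilon$ tend to zero gives the entries of Table~\ref{tab:summary}. For the last item below, take $\epsilon=\delta$.

\begin{corollary}\label{cor:lb}
In the setting of Theorem~\ref{thm:lb}:
\begin{enumerate}[label=\roman*)]
\item If $r$ is fixed and $\alpha=n^{o(1)}$, then $k\ge n^{1/r-o(1)}$ for deterministic algorithms and $k\ge n^{1/(2^r-1)-o(1)}$ for randomized ones.
\item If $k$ and $\alpha$ are polylogarithmic in $n$, then $r=\Omega(\log n/\log\log n)$ for deterministic algorithms and $r\ge(1-o(1))\log\log n$ for randomized ones.
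\item If $r=1$ and $k\le n^{1-\delta}$ for a fixed $\delta\in(0,1)$, then $\alpha=n^{\Omega(1)}$.
\end{enumerate}
\end{corollary}

The idea is to build lists in which almost any segment could be the only one that matters. For this to work, the objects that precede the important segments of different agents must fit into one small set. Inside the important segments we place a smaller instance of the same kind, so that each round uncovers just one level. The lists come from the following structure, known in coded caching as a placement delivery array \cite{YCTC17}.

\begin{definition}
A \emph{star array} has a set $I$ of rows, a set $J$ of columns and a set $S$ of symbols. Each cell holds a symbol or a star. Whenever distinct cells $(y,x)$ and $(y',x')$ hold the same symbol, both $(y,x')$ and $(y',x)$ hold stars. The array is \emph{$(R,\gamma)$-good} if at most a $\gamma$ fraction of its cells are stars, $|I|\le|S|$, and $|I||J|\ge R|S|$.
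\end{definition}

In particular, a symbol occurs at most once in each row and at most once in each column. The next lemma is a version of the construction in \cite{AMS12}. We prove it in Appendix~\ref{app:claims} for completeness.

\begin{lemma}\label{lem:array}
For every $\epsilon\in(0,1]$ there is $b_0\ge1$ such that, for all $R\ge1$ and $\gamma\in(0,1/2]$, there is an $(R,\gamma)$-good star array with $|S|\le R^{1+\epsilon}\gamma^{-b_0}$.
\end{lemma}

We define the lists of prefix instances $\Gamma_0,\Gamma_1,\dots$, where $\Gamma_t$ has $N_t$ agents and $m_t\le N_t$ objects. The objects will be linearly ordered, and every list will be increasing. In $\Gamma_0$ there is one object, which all $N_0$ agents list. To build $\Gamma_t$, take a star array $A_t$ and order its rows arbitrarily.
\begin{itemize}
\item The objects are the pairs $(y,h)$ of a row $y$ and an object $h$ of $\Gamma_{t-1}$, ordered lexicographically.
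\item The agents are the pairs $(s,a)$ of a symbol $s$ and an agent $a$ of $\Gamma_{t-1}$.
\item Agent $(s,a)$ lists $(y,h)$ if $s$ occurs in row $y$ and $a$ lists $h$.
\end{itemize}
Thus $N_t=|S|N_{t-1}$ and $m_t=|I|m_{t-1}$. If cell $(y,x)$ holds the symbol $s$, then the agents $(s,\cdot)$ and the objects $(y,\cdot)$ form a copy of $\Gamma_{t-1}$. The copies that belong to one column share no agents and no objects.

To \emph{open} column $x$ is to make the following declarations. An agent whose symbol occurs in cell $(y,x)$ approves all her listed objects in rows before $y$, and none in rows after $y$. An agent whose symbol does not occur in the column approves nothing. This decides all edges except those inside the copies of column $x$, and any choice of prefixes inside these copies gives prefixes in $\Gamma_t$. We call the objects of row $y$ \emph{discarded} if cell $(y,x)$ is a star. A query \emph{hits} if its edge lies inside a copy of column $x$. If $A_t$ is $(R,\gamma)$-good and $x$ is uniformly random, then:
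\begin{enumerate}[label=(P\arabic*)]
\item Every edge declared approved ends in a discarded object. Indeed, if $s$ is in cell $(y,x)$ and also occurs in a row $y'\ne y$, then $(y',x)$ is a star.
\item The expected number of discarded objects is at most $\gamma m_t$. Every other object lies in a copy of column $x$.
\item A fixed query hits with probability at most $1/|J|$, since a symbol occurs at most once in a row. Moreover, $|S|/|J|\le|I|/R$.
\end{enumerate}

Against a randomized algorithm, one hit may reveal much about its copy. We therefore make the array large enough that most copies are not hit at all.

\begin{lemma}\label{lem:lbrand}
Let $N_0=1/\gamma$, and let each $A_t$ be $(kN_{t-1}/\gamma,\gamma)$-good. There is a distribution of approvals in $\Gamma_t$ under which $\E[\nu]\ge(1-t\gamma)m_t$, and every $(t,k)$-algorithm has expected score at most $(2t+1)\gamma m_t$.
\end{lemma}

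\begin{proof}
In $\Gamma_0$, exactly one uniformly random agent approves the object. Then $\nu=1$, and an algorithm without queries has expected score at most $\gamma$. In $\Gamma_t$, open a uniformly random column $x$, and draw the approvals of each of its copies independently from the distribution for $\Gamma_{t-1}$. By (P2) and induction, $\E[\nu]\ge(1-\gamma)^tm_t\ge(1-t\gamma)m_t$.

To bound the score, fix the algorithm's coins, and with them its first batch of queries. By (P3), the expected number of copies that this batch hits is at most $k|S|N_{t-1}/|J|\le\gamma|I|$. In expectation, the hit copies thus contain at most $\gamma m_t$ objects. By (P1), every approved edge ends in a discarded object, or lies in a hit copy, or lies in a copy that was not hit. The first two kinds contribute at most $2\gamma m_t$ to the expected score.

Now condition on $x$, take a copy that was not hit, and condition on the approvals in all other copies. This fixes the answers of the first round and the answer to every query outside the copy, while the approvals inside the copy keep their original distribution. The remaining rounds thus form a $(t-1,k)$-algorithm for $\Gamma_{t-1}$. By induction, the expected score inside the copy is at most $(2t-1)\gamma m_{t-1}$. There are at most $|I|$ copies, so the total is at most $(2t+1)\gamma m_t$.
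\end{proof}

Against a deterministic algorithm, we can choose the approvals after seeing the queries. A hit then costs one agent and not a whole copy, so much smaller arrays suffice.

\begin{lemma}\label{lem:lbdet}
Let $N_0=2$, and let each $A_t$ be $(k/\gamma,\gamma)$-good. Consider a disjoint union of copies of $\Gamma_r$ with $M$ objects in total. For every deterministic $(r,k)$-algorithm there is a distribution of approvals under which $\E[\nu]\ge(1-3r\gamma)M$ and the expected score is at most $r\gamma M$.
\end{lemma}

\begin{proof}
We describe an adversary that decides edges while the algorithm runs. After $j$ rounds it holds disjoint \emph{live} copies of $\Gamma_{r-j}$, and it has decided every edge outside them. Some agents are \emph{frozen}, which means that all their edges are decided. For an unfrozen agent in a live copy, no edge inside that copy has been decided or queried. Initially all the copies of $\Gamma_r$ are live and no agent is frozen.

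When a batch is announced, the adversary opens an independent, uniformly random column in each live copy, applying the declarations to unfrozen agents only. The copies of these columns are the new live copies. Every unfrozen agent who has a hitting query is then frozen, by declaring that she approves nothing inside her new live copy. All queries of the batch are now decided, and the invariant is restored.

After $r$ rounds, the algorithm outputs a matching $\mu$, and each live copy consists of one object and two agents. If neither agent is frozen, the adversary chooses one to whom $\mu$ does not give the object, and lets her approve it. All other undecided edges are not approved. The resulting approvals are prefixes and agree with all the answers. Since the algorithm is deterministic, it outputs $\mu$ on them.

By (P1), every approved edge of $\mu$ ends in an object discarded in some round. By (P2), the expected number of such objects is at most $r\gamma M$. This bounds the score, and shows that the expected number of final live copies is at least $(1-r\gamma)M$.

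It remains to count the frozen agents in the final live copies. For an agent $a$ of $\Gamma_{t-1}$, let $\pi(a)$ be the probability that she is still in a live copy after $t-1$ rounds of random openings, starting from one live copy of $\Gamma_{t-1}$. This probability does not depend on the queries. Also $\sum_a\pi(a)\le2m_{t-1}$, since each final copy has two agents and its own object. Consider the round in which a live copy of $\Gamma_t$ is opened. By (P3), its agent $(s,a)$ is frozen in this round with probability at most $k/|J|$, and she then reaches a final live copy with probability $\pi(a)$. The expected number of agents of the copy to whom both things happen is at most
\[
|S|\,\frac{k}{|J|}\sum_a\pi(a)\ \le\ \gamma|I|\cdot2m_{t-1}\ =\ 2\gamma m_t .
\]
Summing over live copies and rounds gives at most $2r\gamma M$. Each final live copy without a frozen agent contains an approved edge, so $\E[\nu]\ge(1-3r\gamma)M$.
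\end{proof}

We can now prove the theorem by turning prefix instances into matching instances.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $K=\ceil{12r\alpha}$ and $\gamma=1/K$. Build $\Gamma_r$ as in Lemma~\ref{lem:lbdet} for part i) and as in Lemma~\ref{lem:lbrand} for part ii), using the arrays of Lemma~\ref{lem:array}. Write $m=m_r$, and number the objects $1,\dots,m$ in increasing order. Take $K$ disjoint copies of $\Gamma_r$, with $M=Km$ objects in total. In part ii), draw the copies independently, so that Lemma~\ref{lem:lbrand} applies to each after conditioning on the others. In both parts, for every $(r,k)$-algorithm of the relevant kind there is a distribution with
\begin{equation}\label{eq:gap}
\E[\nu]\ge(1-3r\gamma)M\qquad\text{and}\qquad\E[\text{score}]\le3r\gamma M.
\end{equation}
We show that $n\ge3KN_r$ leads to a contradiction.

\smallskip\noindent\textbf{The rankings.} Call the agents and objects of the $K$ copies \emph{core}. Add \emph{filler} objects $f_0,\dots,f_{m+1}$ and one more object $z$. A core agent has a strict ranking with positions $0,\dots,m+1$. For $1\le j\le m$, position $j$ holds object $j$ of her copy if she lists it. Every other position $j$ holds $f_j$. Each copy also gets $m$ \emph{spare} agents, who are treated like core agents that list all $m$ objects and approve none. There are $m+3$ \emph{keepers}, who accept only the fillers and $z$, are indifferent among the fillers, and rank $z$ last. So far there are $K(N_r+m)+m+3\le n$ agents, and at most $n$ objects. We pad to $n$ of each with further spare agents and with objects that nobody accepts.

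\smallskip\noindent\textbf{The valuations.} For a core or spare agent, let $c$ be the largest object that she approves, or 0 if there is none.\footnote{In \cite{MML21}, strictly preferred objects must have strictly larger values. To meet this, replace each $v_i$ by $(1-\eta)v_i+\eta v_i^0$, where $v_i^0$ is a fixed normalized valuation that is strictly consistent with her ranking. The queries can be simulated in the same way, and welfare changes by at most $\eta n$, which is negligible for small $\eta$.}
\begin{itemize}
\item \emph{Unit-range.} Put $w=1$. She has value 1 for positions $0,\dots,c$. Keepers have value 1 for each filler.
\item \emph{Unit-sum.} Put $w=1/(2m)$. She has value $w$ for positions $1,\dots,c$ and value $1-cw$ for position 0. Keepers have value $1/(m+2)$ for each filler.
\end{itemize}
All other values are zero. The value at each position is a monotone function of $c$. So a threshold query either has a known answer or is equivalent to asking whether $c\ge j$ for some $j\ge1$. The same is true of a value query in the unit-range case. Now $c\ge j$ holds exactly when the agent's list has an object numbered $j$ or more and she approves the first such object. Hence the given algorithm, with its output restricted to core edges, is an $(r,k)$-algorithm for the prefix instance.

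\smallskip\noindent\textbf{The welfare.} The fillers contribute at most $m+2$ to any matching in the unit-range case, and at most $2$ in the unit-sum case. Both are at most $4mw=4\gamma Mw$. By \eqref{eq:gap}, the algorithm's expected welfare is at most $7r\gamma Mw\le\frac{7}{12\alpha}Mw$.

On the other hand, take a matching of $\nu$ approved edges. Give the remaining core objects to spare agents, and give the fillers and $z$ to the keepers. Every object that anyone accepts is now matched, at the best rank that any agent gives it: rank 1 for a filler, rank $j+1$ for core object $j$, and rank $m+3$ for $z$. So, for every $j$, this matching has the largest possible number of edges of rank at most $j$. It is therefore rank-maximal, max-cardinality rank-maximal and fair, and hence also PO. Thus $\E[\opt_X]\ge w\,\E[\nu]\ge\frac9{12}Mw$. This contradicts the $\alpha$-approximation, and we conclude that $n<3KN_r$.

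\smallskip\noindent\textbf{The sizes.} In part i), each array has at most $k^{1+\epsilon}K^{b_0+2}$ symbols. Since $K\ge12$,
\[
n<6K\big(k^{1+\epsilon}K^{b_0+2}\big)^r\le\big(k^{1+\epsilon}K^{b_0+4}\big)^r .
\]
In part ii), $N_0=K$ and $N_t\le N_{t-1}^{\beta}k^{1+\epsilon}K^{b_0+2}$. The numbers $Q_t=kK^{b_0+2}N_t$ therefore satisfy $Q_t\le Q_{t-1}^\beta$, and
\[
n<3KN_r\le Q_r/k\le k^{\beta^r-1}K^{(b_0+3)\beta^r}.
\]
As $K\le(2r\alpha)^4$, both claims hold with $b=4(b_0+4)$.
\end{proof}

\noindent\textbf{Remark:} The upper bound on the algorithm's welfare applies to every matching. It remains valid if we break the keepers' ties and append all unacceptable objects to the rankings with value zero. So Theorem~\ref{thm:lb} also bounds the distortion of value-query algorithms in the model of \cite{ABFV22,AFV26}, where rankings are strict and complete.

\section{Discussion}

A small amount of cardinal information gives near-optimal welfare in one-sided matching, but only if it is collected interactively. A single questionnaire must be nearly as long as the list of objects. With $r$ questionnaires, the exponent of the length falls to $1/r$ for deterministic algorithms and to $1/(2^r-1)$ for randomized ones, and neither exponent can be improved.

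Several questions remain. Our randomized algorithms are for Pareto optimality, and we do not know whether $O(\log\log n)$ rounds of polylogarithmically many queries also suffice for rank-maximal or fair matchings. For a fixed $r\ge2$, we have determined the randomized exponent for ratios from 9 to $n^{o(1)}$, and it may be larger for ratios close to 1. For a single round of polylogarithmically many value queries, the optimal distortion is now known to be polynomial, but its exponent is open; the upper bound is $1/2$ \cite{ABFV24}. Finally, we have assumed honest answers, and it would be useful to understand how the number of rounds affects the agents' opportunities to manipulate.

\appendix

\section{Additional Claims}\label{app:claims}

The facts in the first claim are standard.

\begin{claim}\label{clm:po}
Rank-maximal, max-cardinality rank-maximal and fair matchings are PO. Every PO matching has welfare at least $1/n$. Every matching can be made PO, using only the rankings, without lowering any agent's value.
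\end{claim}

\begin{proof}
A Pareto improvement keeps all matched agents matched and worsens no rank, and it either matches a new agent or improves some rank. It therefore improves each of the three lexicographic objectives.

Suppose that a PO matching gives no agent an object of rank 1. Each agent then has a rank-1 object that another agent holds, since otherwise she could take it. Let her point to that agent. Trading along a cycle is a Pareto improvement, a contradiction. So some agent has an object of rank 1, which she values at $1/n$ or more.

Finally, among the matchings that leave every agent at least as well off as a given one, any that maximizes the sum of $n+1-\text{rank}$ over its edges is PO.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:array}]
Fix an integer $C>96$ with $96C\le(C/96)^{1+\epsilon}$. Let $q$ be the least nonnegative integer such that $(C/96)^q\ge R$ and $2e^{-2q/C^4}\le\gamma$. Note that $q\ge1$. Let $I=J=\{1,\dots,C\}^q$, and let $\Lambda$ be the mean of $\|x-y\|^2$ for independent uniform $x$ and $y$. Put a star in cell $(y,x)$ if $\big|\|x-y\|^2-\Lambda\big|>q$. The squared distance is a sum of $q$ independent terms in $[0,C^2]$. By Hoeffding's inequality, the fraction of stars is at most $2e^{-2q/C^4}\le\gamma$.

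An integer vector $u$ with $\|u\|^2\le2q$ has $\|u\|_1\le2q$, so there are at most $2^q\binom{3q}{q}\le16^q$ such vectors. Greedy colouring thus gives a colouring $\chi$ of $J$ with at most $16^q$ colours in which distinct points of the same colour have squared distance more than $2q$. In each cell $(y,x)$ without a star, write the symbol
\[
\big(x+y,\ \|x-y\|^2,\ \chi(x)\big).
\]
There are at most $(2C)^q(2q+1)16^q\le(96C)^q$ symbols. Add unused symbols so that $|S|=(96C)^q$. Then $|I|\le|S|$ and $|I||J|/|S|=(C/96)^q\ge R$.

Suppose that distinct cells $(y,x)$ and $(y',x')$ hold the same symbol. Then $x\ne x'$, and so $\|x-x'\|^2>2q$. The segments $xy$ and $x'y'$ have the same midpoint and the same length. By the parallelogram law,
\[
\|x'-y\|^2=\|x-y'\|^2=\|x-y\|^2-\|x-x'\|^2<\Lambda-q .
\]
Hence $(y,x')$ and $(y',x)$ hold stars.

Finally, $q-1$ violates one of the two conditions that define $q$. If it violates the first, then $(96C)^{q-1}\le R^{1+\epsilon}$. If it violates the second, then $q-1\le C^4\ln(1/\gamma)$, because $\gamma\le1/2$. In either case $|S|\le R^{1+\epsilon}\gamma^{-b_0}$ with $b_0=C^4\ln(96C)+\log(96C)$.
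\end{proof}

\section{Missing Proof of Theorem~\ref{thm:eps}}\label{app:eps}

Fix an integer $q>10$ with $(1-10/q)^{-1}\le1+\epsilon$. Let $\delta=1/q$ and $W=q^{q-1}$. Hidden constants may depend on $q$. We use Lemma~\ref{lem:scout} with $\ceil{\log(1+\log n)}$ rounds, so that each call asks $O(1)$ queries per agent per round. We first treat a bounded range of values by a primal-dual iteration, in the spirit of \cite{AG13}.

\begin{claim}\label{clm:window}
Given $\lambda>0$, let $w(e)=\min\{v(e)/\lambda,W\}$ if $v(e)\ge\lambda$, and $w(e)=0$ otherwise. Let $\opt_w$ be the largest $w$-weight of a matching. In $O(\log\log n)$ rounds of $O(1)$ queries per agent, one can find a matching $M$ and numbers $1\le\omega(e)\le w(e)$, for $e\in M$, with $\E\sum_{e\in M}\omega(e)\ge(1-5\delta)\opt_w$.
\end{claim}

\begin{proof}
We keep a set $H$ of \emph{certificates} $(e,\omega)$ with $1\le\omega\le w(e)$. It is initially empty. Let $\opt(H)\le\opt_w$ be the largest certified weight of a matching. Let $y$ be the vector of prices on agents and objects that minimizes
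\[
\Psi(y)=\sum_u\Big(y_u+\frac{\delta}{W}\,y_u^2\Big)\quad\text{subject to }y\ge0\text{ and }y_a+y_h\ge\omega\text{ for all }((a,h),\omega)\in H .
\]
All its entries are at most $W$, since truncating them preserves feasibility. By linear programming duality for bipartite matching, some feasible vector has sum $\opt(H)$ and entries at most $W$. Hence
\begin{equation}\label{eq:psi}
\textstyle\sum_uy_u\le\Psi(y)\le(1+\delta)\opt(H)\le2\,\opt_w .
\end{equation}

One iteration proceeds as follows. Round each $y_u$ up to a multiple $\hat y_u$ of $\delta$. Call an edge $(a,h)$ \emph{violated} if $w(a,h)\ge\max\{1,\hat y_a+\hat y_h+\delta\}$, and let $\nu'$ be the size of a largest matching of violated edges. There are at most $P=(qW+1)^2$ pairs $(p,p')$ of rounded prices. For one pair, let $\omega=\max\{1,p+p'+\delta\}$, and consider the agents with rounded price $p$ and the objects with rounded price $p'$. If $\omega>W$, no edge between them is violated. Otherwise the violated edges between them are exactly those with $v(e)\ge\lambda\omega$, and these form a prefix instance. Apply Lemma~\ref{lem:scout} to all the pairs in parallel, and add every returned edge to $H$ with its $\omega$.

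Some pair has a matching of at least $\nu'/P$ violated edges, so its call returns a matching $M'$ with $\E|M'|\ge\nu'/(4P)$. Let $y'$ be the new minimizer. It is feasible for the old problem, so the optimality of $y$ gives $\Psi(y')\ge\Psi(y)+\frac\delta W\|y'-y\|^2$. On each edge of $M'$ the sum of the two prices rises by at least $\delta$, which contributes at least $\delta^2/2$ to $\|y'-y\|^2$. Thus the expected increase of $\Psi$ is at least $\delta^3\nu'/(8WP)$. Run $16W^2Pq^4$ iterations. By \eqref{eq:psi}, one of them has $W\,\E[\nu']\le\delta\,\opt_w$.

Consider that iteration. An edge $(a,h)$ that has $w(a,h)\ge1$ and is not violated satisfies $w(a,h)\le y_a+y_h+3\delta$, and hence $(1-3\delta)w(a,h)\le y_a+y_h$. A matching contains at most $\nu'$ violated edges. So, by \eqref{eq:psi},
\[
(1-3\delta)\opt_w\le(1+\delta)\opt(H)+W\nu' .
\]
Taking expectations gives $\E[\opt(H)]\ge(1-5\delta)\opt_w$. Since $\opt(H)$ never decreases, we may return a best certified matching at the end.
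\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eps}]
We split the values into separated windows, as in \cite{GP13}. Draw $\rho$ uniformly from $\{0,\dots,q-1\}$. Let $\lambda_j=\delta^{\rho+jq}$ for $j=0,1,\dots$, stopping at the first $j$ with $\lambda_j\le\delta/n^2$. Apply Claim~\ref{clm:window} to these $O(\log n)$ scales in parallel, obtaining matchings $M_0,M_1,\dots$. The \emph{certified value} of an edge $e\in M_j$ is $\lambda_j\omega(e)$. It lies in the window $[\lambda_j,W\lambda_j]$ and is at most $v(e)$.

The windows are disjoint, since $W\lambda_{j+1}=\delta\lambda_j$. A value that is at least $\delta/n^2$ and lies in $(\delta^{c+1},\delta^c]$ belongs to some window unless $c\equiv\rho\pmod q$, and this has probability $\delta$. Values below $\delta/n^2$ contribute at most $\delta/n\le\delta\,\opt$ to an optimal matching. By Claim~\ref{clm:window}, the expected total certified value of all the $M_j$ is therefore at least $(1-5\delta)(1-\delta)^2\opt$.

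Scan $M_0,M_1,\dots$ in order, keeping an edge whenever both its endpoints are free. An edge kept from $M_j$ blocks at most two edges of each later matching. The certified values of these blocked edges add up to at most $2\delta\lambda_j/(1-\delta^q)\le3\delta\lambda_j$. So the kept edges carry at least a $1/(1+3\delta)$ fraction of the total certified value, and their expected welfare is at least $(1-10\delta)\opt\ge\opt/(1+\epsilon)$. Making the matching Pareto optimal completes the proof.
\end{proof}

\end{document}
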